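\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{firstmain}{Theorem 5.2}
\newtheorem*{secondmain}{Theorem 5.4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Minimal Genus Surfaces in Branched Double Covers]{Minimal Genus Surfaces in Branched Double Covers of Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed nonorientable surfaces in the branched double cover $Y$ of a non-split alternating link are classified up to genus and mod 2 homology class. A nonzero class corresponds to a division of the link into two sublinks, and its minimal genus is half the number of crossings between them. The minimal genus in $Y\times I$ is the same, and we find all normal Euler numbers that occur there.

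The analogous problem for homology classes of higher order asks for Turaev's function $\Theta$, which measures the least rational genus of a knot in a given class. We construct knots that determine $1+\Theta$ within a factor of three for every class in every such $Y$. They determine $\Theta$ exactly on the $p$-torsion whenever the edges of a Tait graph come in parallel families of size divisible by $p$.
\end{abstract}
\maketitle

\section{Introduction}

The closed nonorientable surface of \textbf{genus} $h$ is the connected sum of $h$ projective planes. In a rational homology sphere $Y$, every nonzero class in $H_2(Y;\Z/2)$ is represented by an embedded surface of this kind. Adding a handle raises the genus by two, so the main question is how small the genus can be. The classical answer concerns lens spaces.

\begin{theorem}
There is an integer $N(2k,q)$, computed from a continued fraction, such that the nonorientable surface of genus $h$ embeds in $L(2k,q)$ exactly when $h-N(2k,q)$ is even and nonnegative.
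\end{theorem}

Bredon and Wood proved this in 1969 \cite{BW}. Levine, Ruberman and Strle \cite{LRS} reproved it with Heegaard Floer correction terms, and showed that the minimal genus does not drop in $L(2k,q)\times I$. Ni and Wu \cite{NW2} used correction terms to treat the branched double covers of certain closed 3-braids.

The question has a version for every $a\in H_1(Y;\Z)$. Turaev's function $\Theta(a)$ \cite{T}, in the form used in \cite{NW1}, is twice the least rational genus \cite{CG} of a knot representing $a$. Nonorientable surfaces correspond to classes of order two. Ni and Wu \cite{NW1} bounded $\Theta$ from below and showed that Floer simple knots in L-spaces attain the bound. This computes $\Theta$ for lens spaces, as Rasmussen \cite{R} had conjectured. Greene and Levine \cite{GL} studied Floer simple knots in manifolds with a strong Heegaard diagram of genus two. These manifolds are branched double covers of alternating links built from four rational tangles.

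Here we consider the branched double cover $Y$ of an arbitrary non-split alternating link $L$, with a fixed connected alternating projection. The nonzero classes $\xi\in H_2(Y;\Z/2)$ correspond to the divisions of $L$ into two nonempty sublinks. Let $m(\xi)$ be the number of crossings between the two sublinks. Our first result solves the embedding problem for these manifolds.

\begin{firstmain}
Let $\xi\ne0$ and $m=m(\xi)$. The nonorientable surface of genus $h$ embeds in $Y$ in the class $\xi$ if and only if $h-m/2$ is even and nonnegative. It embeds smoothly in $Y\times I$ in the class $\xi$ with normal Euler number $\nu$ if and only if $|\nu|\le 2h-m$ and $\nu\equiv 2h-m \pmod 4$.
\end{firstmain}

Most of our work concerns classes of higher order. The vertical arc at a crossing $e$ lifts to a knot $k_e\subset Y$. Let $t_e=t_e(a)\in[0,\frac12]$ be the distance from $\lk(a,k_e)\in\Q/\Z$ to zero, and set
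$$B(a)=\sum_e t_e(1-t_e),\qquad B^+(a)=\sum_e t_e(1-t_e)(1+4t_e).$$
Color the regions black and white in checkerboard fashion. A \textbf{bundle} is a row of one or more crossings, consecutive ones being joined by white bigons. We call $a$ \textbf{balanced} if the crossings can be partitioned into bundles so that $r t_e\in\Z$ whenever $e$ lies in a bundle of $r$ crossings.

\begin{secondmain}
Every nonzero $a\in H_1(Y;\Z)$ satisfies
$$\max\{1,B(a)\}\ \le\ 1+\Theta(a)\ \le\ \max\{1,B^+(a)\}.$$
Equality holds on the left if $a$ has order two or is balanced.
\end{secondmain}

The two bounds differ by a factor of at most three, and the factor tends to one as $\max t_e$ tends to zero. We have not been able to decide whether equality always holds on the left, so the exact value of $\Theta$ on a general class is not settled here.

The lower bounds come from the inequalities of \cite{NW1} and \cite{LRS}, together with the correction terms computed by Ozsv\'ath and Szab\'o \cite{OS}. The upper bounds are geometric. Section 3 builds a surface bounded by a link, and Section 4 shows how to turn the link into a knot while simplifying the surface. Section 6 lists some consequences.

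\section{Background}

Throughout, $L$ has a connected alternating projection on a sphere $S\subset S^3$, with a nonempty set $E$ of crossings. Then $Y$ is a rational homology sphere.

An \textbf{$n$-sheeted pair} $(K,F)$ consists of an oriented link $K\subset Y$ and a compact oriented surface $F$ with no closed components, mapped to $Y$ as follows. The interior of $F$ is embedded in $Y\setminus K$, and the boundary covers $K$. Near each point of $K$ the image consists of $n$ half-planes, each inducing the orientation of $K$. The \textbf{complexity} of the pair is
$$\kappa(K,F)=|K|-\chi(F)/n,$$
where $|K|$ is the number of components. If $K$ is a knot, then $F$ is a rational Seifert surface. By definition, $\Theta(a)$ is the infimum of $\max\{0,\kappa(K,F)-1\}$ over pairs in which $K$ is a knot representing $a$.

Let $d(Y,\mathfrak s)$ denote the correction term of a spin$^c$ structure, and put
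$$\Delta(a)=\max_{\mathfrak s}\big(d(Y,\mathfrak s+PD[a])-d(Y,\mathfrak s)\big).$$
By conjugation symmetry, $\Delta(a)$ is also the largest absolute value of these differences. We use three known theorems.

\begin{theorem}[\cite{NW1}]\label{NW}
If $(K,F)$ is an $n$-sheeted pair and $K$ is a knot representing $a$, then $\kappa(K,F)\ge\Delta(a)$.
\end{theorem}

For a nonzero $\xi\in H_2(Y;\Z/2)$, let $a_\xi\in H_1(Y;\Z)$ be its Bockstein. It is characterized by $\lk(a_\xi,\gamma)=\frac12\,\xi\cdot\gamma$, and every class of order two arises in this way.

\begin{theorem}[\cite{LRS}]\label{LRS}
Suppose that the nonorientable surface of genus $h$ embeds smoothly in $Y\times I$ in the class $\xi\ne0$, with normal Euler number $\nu$. Then $|\nu|\le 2h-4\Delta(a_\xi)$, and the residue of $\nu+2h$ modulo $4$ depends only on $\xi$.
\end{theorem}

The black regions and the crossings form the vertices and edges of the Tait graph. Orient its edges arbitrarily, and orient the edges of the dual graph by a quarter turn. For a real function $x$ on the black regions, define $dx\in\R^E$ by letting $dx_e$ be the value at the head of $e$ minus the value at the tail. Define $dy$ in the same way for a function $y$ on the white regions. The vectors $dx$ and the vectors $dy$ form complementary orthogonal subspaces of $\R^E$. Let $\Pi$ be the orthogonal projection onto the first, and let $\Lambda$ be the lattice of all $dx$ with $x$ integral. Its dual lattice is $\Lambda^*=\Pi(\Z^E)$.

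\begin{theorem}[{\cite[Theorem 3.4 and its proof]{OS}; see also \cite{G}}]\label{OS}
With one of its orientations, $Y$ bounds a 4-manifold $W$ with $H_1(W)=0$ and intersection lattice $\Lambda$. Each $k_e$ bounds a disk in $W$ whose intersection number with $\lambda\in\Lambda$ is $\lambda_e$, for a suitable orientation of the disk. Restriction identifies the spin$^c$ structures on $Y$ with the characteristic vectors $c\in\Lambda^*$ modulo $2\Lambda$, and
$$d(Y,\mathfrak s)=\tfrac14\Big(\min_{c\in\mathfrak s}|c|^2-\operatorname{rank}\Lambda\Big).$$
\end{theorem}

In particular, $H_1(Y)=\Lambda^*/\Lambda$ is generated by the knots $k_e$. If $v\in\Lambda^*$ represents $a$, then adding $PD[a]$ replaces $c$ by $c+2v$. The usual formula for the linking form gives $\lk(a,k_e)\equiv\pm v_e \pmod 1$.

The next proof uses the short characteristic vectors that come from orientations of the Tait graph, as in \cite{G}.

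\begin{prop}\label{lower}
$\Delta(a)\ge B(a)$ for every $a$.
\end{prop}

\begin{proof}
Choose $z\in\Z^E$ such that $\Pi(z)$ represents $a$, and write $z=dx+dy$. Replace $x$ and $y$ by their fractional parts. Then $z=dx+dy$ is still integral, $dx$ still represents $a$, and $|dx_e|,|dy_e|<1$. So $z_e\in\{0,\pm1\}$, and $dx_e$ has the sign of $z_e$ whenever $z_e\neq0$.

Choose $\sigma\in\{\pm1\}^E$ with $\sigma_e\,dx_e=-|dx_e|$. Then $\sigma+2z\in\{\pm1\}^E$ also. For any $\tau\in\{\pm1\}^E$, the vector $\Pi(\tau)$ is characteristic. It is shortest in its class, because for $\lambda\in\Lambda$,
$$|\Pi(\tau)+2\lambda|^2-|\Pi(\tau)|^2=4\sum_e(\lambda_e^2+\tau_e\lambda_e)\ge0.$$
Theorem \ref{OS} now gives
$$\Delta(a)\ge\tfrac14\big(|\Pi(\sigma)|^2-|\Pi(\sigma)+2\,dx|^2\big)=\sum_e|dx_e|\,(1-|dx_e|).$$
Each $|dx_e|$ equals $t_e$ or $1-t_e$, so the last sum is $B(a)$.
\end{proof}

\section{Wall Surfaces}

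\subsection{Construction}

Following Menasco \cite{M}, put a small ball around each crossing, and let $L$ lie in $S$ outside these balls. The ball at $e$ lifts to a solid torus $V_e\subset Y$ with core $k_e$. Let $X$ be the closure of the complement of these solid tori.

The sphere $S$ cuts the complement of the crossing balls into an upper ball and a lower ball. The boundary of each consists of black faces, white faces, and one hemisphere for each crossing. We regard each hemisphere as a \textbf{square} with two black sides and two white sides. We identify the boundaries of the upper and lower balls with $S$ by flattening the squares.

Each of the two balls has two lifts to $Y$. Fix a lift $P$ of the upper ball. Two faces that share an edge of $L$ lead from $P$ into different lifts of the lower ball. Hence all white faces lead to one lift $Q$, and all black faces lead to the other lift $Q'$.

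The torus $\partial V_e$ is tiled by four squares in a $2\times2$ array. Let $b_e$ be the curve that crosses the square of $P$ from one white side to the other and returns through the square of $Q$. Define $w_e$ in the same way, using the black sides and $Q'$. These curves meet once. They are the meridians for the two smoothings of the crossing, so they are longitudes of $V_e$ \cite{Mo}.

In the square of $P$, direct $b_e$ along the dual edge and $w_e$ along the Tait edge. Because the projection is alternating, all crossings look alike, including their colors and these directions. So $[b_e]=\epsilon[w_e]$ in $H_1(V_e)$, with a sign $\epsilon$ independent of $e$. Reversing every $w_e$ if necessary, we orient $k_e$ so that
$$[b_e]=[w_e]=[k_e].$$
The meridian of $V_e$ is then $b_e-w_e$. We represent it by a diagonal of the square of $Q$ followed by a diagonal of the square of $Q'$.

Let $x$ be a function on the black regions with values in $\{0,\frac1n,\dots,\frac{n-1}n\}$. We build a surface $A_x\subset X$ in three steps.

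\medskip
(1) For $j=1,\dots,n-1$, take the black faces on which $nx\ge j$, together with the squares that join two such faces. Let $R_j$ be a small neighborhood of their union in $S$, chosen so that $R_{j+1}$ lies in the interior of $R_j$.

(2) The curves of $\partial R_j$ run through white faces and across squares. Discard those that cross no square, and call the others the \textbf{$x$-circles of level $j$}.

(3) Span the $x$-circles by disjoint disks in $P$, and by disjoint disks in $Q$. The two disks on a circle are joined along the white faces to form a \textbf{wall}. Let $A_x$ be the union of the walls.
\medskip

A wall is a sphere with one hole for each square that its circle crosses. The square at $e$ is crossed by $n|dx_e|$ circles, whose levels are consecutive and appear in order. Coorient all walls toward higher levels, or all toward lower levels, so that $\partial A_x=\sum_e n\,dx_e\,b_e$.

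Exchanging the colors, a function $y$ on the white regions gives $y$-circles and a surface $A_y\subset P\cup Q'$ with $\partial A_y=\sum_e n\,dy_e\,w_e$. Taking $x$ or $y$ to be supported on one region shows the following: adding to $z\in\Z^E$ the coboundary of an integral function, on the regions of either color, does not change the class $\sum z_e[k_e]$.

A \textbf{rounded pair} consists of two such functions $x,y$, with the same $n$, for which $z=dx+dy$ is integral and nonzero. It \textbf{represents} the class $\sum z_e[k_e]$. Call $e$ \textbf{active} if $z_e\ne0$. At an active crossing, $z_e=\pm1$, the numbers $dx_e$ and $dy_e$ have the sign of $z_e$, and $|dx_e|+|dy_e|=1$. At an inactive crossing, $dy_e=-dx_e$.

Given a rounded pair, arrange that the disks of $A_x$ and $A_y$ in $P$ meet only in arcs, by the usual innermost disk argument. These arcs end in the squares. Cut and paste along them, respecting orientations. The resulting embedded surface meets $\partial V_e$ in coherently oriented parallel curves of total class $n(dx_e\,b_e+dy_e\,w_e)$.

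If $e$ is inactive, these curves are $n|dx_e|$ meridians, and we cap them with disks. If $e$ is active, they cross the diagonal meridian $n$ times, always in the same direction. We join them radially to the core, so that the surface meets a meridian disk $D_e$ bounded by the two diagonals in $n$ radii. The result is the \textbf{wall surface} $F$. It has $n$ sheets along the link $K$ formed by the oriented knots $z_ek_e$ with $e$ active.

\subsection{Properties}

\begin{prop}\label{wall}
Suppose that a rounded pair represents $a$, has $k$ active crossings, and has $N$ circles of the two kinds in all. Then $(K,F)$ is an $n$-sheeted pair, $t_e(a)=\min\{|dx_e|,1-|dx_e|\}$, and
$$\kappa(K,F)=B(a)+2k-2N/n.$$
\end{prop}

\begin{proof}
We first check that $F$ has no closed component. Such a component would be null-homologous. The meridian disks in an inactive $V_e$ all meet $k_e$ with the same sign, so it would contain none of them. It would therefore miss $\partial X$. But every wall meets $\partial X$, and we cut the walls only along arcs ending on $\partial X$, so every piece meets $\partial X$.

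The curve $w_e$ is homologous to $k_e$, misses $K$, and meets $F$ algebraically $\pm n\,dx_e$ times. So $\lk(a,k_e)\equiv\pm dx_e$, which gives the formula for $t_e$.

Cutting and pasting preserves Euler characteristic, so
$$\chi(F)=2N-n\sum_e(|dx_e|+|dy_e|)+n\sum_{\rm inactive}|dx_e|=2N-nk-n\sum_{\rm inactive}|dx_e|.$$
The orthogonality of $dx$ and $dy$ says that
$$\sum_{\rm active}|dx_e|(1-|dx_e|)=\sum_{\rm inactive}dx_e^2.$$
Hence $B(a)=\sum_{\rm inactive}|dx_e|$, and the formula for $\kappa$ follows.
\end{proof}

\begin{prop}\label{average}
Every nonzero class $a$ is represented by a rounded pair with
$$\sum_{\rm active}t_e\le2\sum_e t_e^2(1-t_e).$$
\end{prop}

\begin{proof}
Write $a=\sum z_e[k_e]$ and $z=dx+dy$, with $nx$ and $ny$ integral for some $n$. For $i,j\in\Z/n$, let $x^i$ and $y^j$ be the fractional parts of $x+i/n$ and $y+j/n$. Each $(x^i,y^j)$ is a rounded pair representing $a$.

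Let $s$ be the fractional part of $dx_e$. Then $dx^i_e=s-1$ for a proportion $s$ of the values of $i$, and $dx^i_e=s$ for the rest. Likewise $dy^j_e=1-s$ for a proportion $s$ of the values of $j$, and $dy^j_e=-s$ for the rest. So $e$ is active for a proportion $2s(1-s)=2t_e(1-t_e)$ of the pairs $(i,j)$. The right side of the inequality is therefore the average of the left side.
\end{proof}

\section{Refilling a Ball}

The wall surface has two defects: $K$ may be disconnected, and the term $2k$ is large. We address both by changing the pair inside a ball. We embed the contents of the ball in the trivial open book of $S^3$, and replace them by the contents of the complementary ball. The description of a sphere by its arcs in successive pages comes from the theory of braid foliations; compare \cite{BH}. The relation between noncrossing partitions and products of transpositions is classical; see \cite{Bi}.

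\subsection{Patterns}

Let $\pi_j$, for $j\in\Z/n$, be permutations of $\{1,\dots,k\}$. A \textbf{pattern} for these permutations is a directed graph embedded in a sphere. It has vertices $i^+$ and $i^-$ for each letter $i$, and an edge labeled $j$ from $i^+$ to $\pi_j(i)^-$ for each $i$ and $j$. The labels increase counterclockwise around every $i^+$ and clockwise around every $i^-$.

A \textbf{filling} of a pattern lies in a ball bounded by the sphere. It consists of $k$ disjoint arcs from the negative vertices to the positive vertices, and a collection of oriented disks with disjoint embedded interiors that miss the arcs. The boundary of each disk runs alternately along directed edges and directed arcs. Each edge is used once, and $n$ sheets meet along each arc.

Write $c(\pi)$ for the number of cycles of $\pi$, including fixed points. Multiplying by a transposition either \textbf{merges} two cycles or \textbf{splits} one.

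\subsection{Combinatorial Properties}

Consider a sequence of permutations $\sigma_0,\dots,\sigma_{2k-2}$ that begins and ends with the identity, with consecutive terms differing by a transposition. Following the cycles through the sequence gives a graph, which we call its \textbf{history}. The history has a trivalent vertex for each step, and $k$ leaves at each end. Its Euler characteristic is one, so it is a tree if it is connected. Each letter traces a path from one end to the other. Thus the history is connected exactly when the $\sigma_i$ generate a transitive group.

\begin{lemma}\label{order}
If the history is connected, then the letters can be placed around a circle so that the following holds for every $i$. Each cycle of $\sigma_i$ visits its letters in circular order, and distinct cycles have disjoint convex hulls.
\end{lemma}

\begin{proof}
Suppose that a split is followed immediately by a merge. Write $\sigma_{i-1}=\sigma_i\tau$ and $\sigma_{i+1}=\sigma_i\tau'$. Each of the transpositions $\tau$ and $\tau'$ joins two cycles of $\sigma_i$. They do not join the same two cycles, since the history is a tree. So
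$$\sigma_i'=\sigma_i\tau\tau'=\sigma_{i-1}\tau'=\sigma_{i+1}(\tau'\tau\tau')$$
has two fewer cycles than $\sigma_i$, and is obtained from each neighbor by a merge. Replace $\sigma_i$ by $\sigma_i'$. The cycles of $\sigma_i$ refine those of its neighbors, so the new history is connected, and is again a tree. Note that $\sigma_i$ is obtained from $\sigma'_i$ by two splits.

Each replacement lowers $\sum c(\sigma_i)$, so the process ends. The final sequence consists of $k-1$ merges followed by $k-1$ splits. Its middle term is a $k$-cycle $\rho$, and every term of the original sequence is obtained from $\rho$ by splits.

Place the letters in the order given by $\rho$. A split cuts one cycle into two runs of consecutive terms. It therefore preserves both of the required properties.
\end{proof}

\begin{prop}\label{refill}
A connected pattern with $\pi_0=\mathrm{id}$ has a filling with
$$\sum_{j\in\Z/n}\big(k+1-c(\pi_j)\big)$$
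disks, whose arcs run from $\rho(i)^-$ to $i^+$ for some $k$-cycle $\rho$.
\end{prop}

\begin{proof}
The faces of the pattern between the labels $j$ and $j+1$ correspond to the cycles of $\pi_j^{-1}\pi_{j+1}$. Euler's formula gives
$$\sum_j\big(k-c(\pi_j^{-1}\pi_{j+1})\big)=2k-2.$$
Factor each $\pi_j^{-1}\pi_{j+1}$ into as few transpositions as possible. We obtain a sequence $\sigma_0,\dots,\sigma_{2k-2}$ as above, which passes through $\pi_0,\dots,\pi_{n-1}$ in order. Its history is connected because the pattern is.

Let $D$ be a round disk. Choose disjoint arcs $\alpha_1,\dots,\alpha_k$ on $\partial D$ in the order $\rho$ supplied by Lemma \ref{order}, with $\alpha_i$ running from $i^-$ to $i^+$. Represent each cycle of a term of the sequence by the convex hull of its arcs. As $\theta$ runs from $0$ to $1$, let these hulls follow the sequence, joining two hulls at each merge and pinching one apart at each split. They sweep out a subset of $D\times[0,1]$. This subset is a thickening of the history, and so it is a ball.

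Now form $S^3$ by collapsing $\partial D\times[0,1]$ onto a circle $O$, and gluing $D\times\{1\}$ to $D\times\{0\}$. On our ball, this collapses each boundary strip $\alpha_i\times[0,1]$ to an arc. It then folds together the two boundary disks adjacent to that arc. The image $V$ is still a ball.

For each $j$, choose a page that displays $\pi_j$. These $n$ pages meet $\partial V$ in a pattern for the $\pi_j$. A connected graph in a sphere is determined by the cyclic orders at its vertices, so this pattern is homeomorphic to the given one.

The closure of $S^3\setminus V$ is also a ball. It meets $O$ in the $k$ arcs between successive $\alpha_i$. The hulls in the page for $\pi_j$ are bounded by $k$ disjoint chords, which cut the page into $k+1$ disks. Of these, $c(\pi_j)$ lie in $V$ and the others lie in the complementary ball. After reversing the orientations of $O$ and of the pages, the complementary ball gives the required filling.
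\end{proof}

\begin{prop}\label{connect}
For every $n$-sheeted pair $(K,F)$, there is an $n$-sheeted pair of the same complexity whose link is a knot homologous to $K$.
\end{prop}

\begin{proof}
Suppose $|K|>1$. Each component of $F$ has boundary, and the complementary region on either side of it touches every component of $K$ that it touches. If each complementary region touched only one component of $K$, then $Y$ would be disconnected. So there is an arc joining two components of $K$ whose interior misses $F$.

A small neighborhood of this arc meets $K$ in two arcs and $F$ in $2n$ disks. Its boundary contains two families of $n$ parallel edges, with an annulus between them. The construction in Proposition \ref{refill} produces the same picture on $\partial V$ if we use the sequence $\mathrm{id},(12),\mathrm{id}$ and make both steps between two consecutive chosen pages. The complementary filling has $n$ disks. Substituting it joins the two components and lowers $\chi(F)$ by $n$, so $\kappa$ does not change. We repeat until the link is connected.
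\end{proof}

\section{Main Results}

We begin with classes of order two, for which a direct construction is available.

\begin{lemma}\label{crosscaps}
Suppose that $L$ is divided into nonempty sublinks $L_0$ and $L_1$, with $m$ crossings between them. Then $Y$ contains a closed nonorientable surface of genus $m/2$ that meets $k_e$ an odd number of times exactly when $e$ is one of these $m$ crossings. Every nonzero class in $H_2(Y;\Z/2)$ arises from exactly one such unordered division.
\end{lemma}

\begin{proof}
As we travel along $L_0$, we pass over and under equally often. Each self-crossing of $L_0$ contributes one passage of each kind. So $L_1$ passes over $L_0$ at exactly $m/2$ crossings, and $m>0$ because the projection is connected.

Change these $m/2$ crossings to get a link $L'$. After a vertical isotopy, $L_0'$ lies above $S$ and $L_1'$ lies below it. Then $S$ lifts to two disjoint spheres in the branched double cover of $L'$. Choose one of them. At each crossing between the two sublinks, it meets the solid torus over the crossing in one meridian disk. It misses the solid tori over the other crossings.

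We recover $Y$ by refilling the solid tori over the changed crossings. In each of them, the new meridian is at distance two from the old one \cite{Mo}. The old meridian therefore bounds a M\"obius band in the new solid torus, and this band has odd intersection number with the core. Replacing $m/2$ disks of the sphere by these bands gives the surface.

Since the projection is connected, different divisions give different nonempty sets of crossings, and hence different nonzero classes. There are $2^{|L|-1}-1$ divisions. The group $H_2(Y;\Z/2)$ has dimension $|L|-1$, as it does for the branched double cover of any link. So all nonzero classes occur.
\end{proof}

It follows that $t_e(a_\xi)=\frac12$ at the crossings between the two sublinks, and $t_e(a_\xi)=0$ elsewhere. Thus $B(a_\xi)=m(\xi)/4$.

\begin{theorem}\label{mainone}
Let $\xi\ne0$ and $m=m(\xi)$. The nonorientable surface of genus $h$ embeds in $Y$ in the class $\xi$ if and only if $h-m/2$ is even and nonnegative. It embeds smoothly in $Y\times I$ in the class $\xi$ with normal Euler number $\nu$ if and only if $|\nu|\le 2h-m$ and $\nu\equiv 2h-m \pmod 4$.
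\end{theorem}

\begin{proof}
A surface in $Y$ has $\nu=0$ in $Y\times I$, so Lemma \ref{crosscaps} realizes $(h,\nu)=(m/2,0)$. Proposition \ref{lower} gives $4\Delta(a_\xi)\ge m$. By Theorem \ref{LRS}, every embedding in $Y\times I$ in the class $\xi$ satisfies $|\nu|\le2h-m$ and $\nu+2h\equiv m\pmod4$. Since $m$ is even, this is the stated congruence. Setting $\nu=0$ gives the conditions for $Y$.

Conversely, adding trivial handles to the surface of Lemma \ref{crosscaps} realizes every permitted genus in $Y$. In $Y\times I$, we take its connected sum with $h-m/2$ standard projective planes in $S^4$. Each has normal Euler number $2$ or $-2$, as we choose, so every permitted $\nu$ occurs.
\end{proof}

We now turn to arbitrary classes. Given a rounded pair, \textbf{assign} each active crossing to one of the balls $Q$ and $Q'$. Put $r_e=|dy_e|$ if $e$ is assigned to $Q$, and $r_e=|dx_e|$ if it is assigned to $Q'$. An $x$-circle is \textbf{idle} if it passes no crossing assigned to $Q$. A $y$-circle is idle if it passes no crossing assigned to $Q'$.

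\begin{lemma}\label{knot}
Suppose that a rounded pair represents $a$, and that an assignment leaves $N_0$ idle circles. Then $a$ is represented by a knot belonging to an $n$-sheeted pair of complexity
$$B(a)+2\sum_{\rm active}r_e-2N_0/n.$$
\end{lemma}

\begin{proof}
Start with the wall surface. The cutting and pasting took place in $P$, so $F\cap Q$ consists of one disk for each $x$-circle.

For each crossing $e$ assigned to $Q$, take a sector of $D_e$ that lies over the square of $Q$ and contains the $n|dx_e|$ radii ending there. Let $U$ be the ball obtained by adding thin neighborhoods of these sectors to $Q$. It meets each corresponding component of $K$ in a short arc, which enters at a point $e^-$ and leaves at a point $e^+$.

The surface meets $U$ in disks of two kinds. First, there is the disk on each $x$-circle, extended along the radii to the short arcs. Label it by the level of its circle. Second, along the short arc at $e$ there are $n-n|dx_e|=nr_e$ small half-disks. Around that arc, the disks of the first kind have consecutive labels in $\{1,\dots,n-1\}$. The direction in which the labels increase is determined by the coorientation of $F$, so it is the same for all $e$. Label the half-disks by continuing the count modulo $n$.

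Thus $F\cap\partial U$ consists of the idle $x$-circles and some connected patterns. In a pattern, the cycles of $\pi_j$ correspond to the disks labeled $j$. Only half-disks have the label $0$, so $\pi_0=\mathrm{id}$.

Empty the ball $U$, and cut it along disks into smaller balls, each containing one component of $F\cap\partial U$ in its boundary. Span each idle circle by a disk, and fill each pattern using Proposition \ref{refill}. Every new disk, other than those on idle circles, touches the link. Hence no closed component appears. The homology class of the link is unchanged, since we have altered it only in a ball.

Consider one pattern, involving $\ell$ crossings and $p$ circles. Summing $r_e$ over these crossings, we have
$$\sum_jc(\pi_j)=p+n\sum r_e.$$
Outside $U$, the link joins each $e^+$ to $e^-$. So the new filling unites $\ell$ components into one. The old and new disks are attached along the same edges, so $\chi(F)$ increases by $n(\ell+1)-2\sum_jc(\pi_j)$. The complexity therefore changes by
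$$(1-\ell)-(\ell+1)+\frac2n\Big(p+n\sum r_e\Big)=-2\ell+\frac{2p}n+2\sum r_e.$$

Now do the same with $Q'$ and the crossings assigned to it. The two balls meet only along the branch set, away from $F$, so the operations do not interfere. Over all patterns, the numbers $\ell$ add up to $k$, and the numbers $p$ add up to $N-N_0$. Proposition \ref{wall} gives the stated complexity, and Proposition \ref{connect} turns the link into a knot.
\end{proof}

\begin{theorem}\label{maintwo}
Every nonzero $a\in H_1(Y;\Z)$ satisfies
$$\max\{1,B(a)\}\ \le\ 1+\Theta(a)\ \le\ \max\{1,B^+(a)\}.$$
Equality holds on the left if $a$ has order two or is balanced.
\end{theorem}

\begin{proof}
The left inequality follows from Theorem \ref{NW} and Proposition \ref{lower}.

For the right inequality, take the rounded pair of Proposition \ref{average}. At an active crossing, $|dx_e|$ and $|dy_e|$ are $t_e$ and $1-t_e$ in some order. So we can assign the crossings to make every $r_e=t_e$. Lemma \ref{knot} gives a knot with complexity at most
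$$B(a)+4\sum_et_e^2(1-t_e)=B^+(a).$$

Suppose that $a=a_\xi$ has order two. On the surface of Lemma \ref{crosscaps}, choose a simple closed curve $K$ dual to the first Stiefel--Whitney class. Cutting along $K$ gives an orientable surface $F$, and $(K,F)$ is a 2-sheeted pair. Since $\lk(K,\gamma)=\frac12\xi\cdot\gamma$ for all $\gamma$, the knot $K$ represents $a$. Its complexity is $1-(2-m/2)/2=m/4=B(a)$.

Finally, suppose that $a$ is balanced. Orient the edges in each bundle alike, and take a rounded pair representing $a$. Then $dx_e$ is constant on each bundle, and its sum over the bundle is an integer. Since $dy_e\equiv-dx_e\pmod 1$, the function $y$ has the same value on the two sides of each bundle. It is therefore constant on the white regions that are not interior to bundles. Subtract this constant and take fractional parts, so that $y$ vanishes on those regions.

Each $y$-circle now surrounds a run of consecutive bigons within one bundle. It passes exactly two crossings. At these, $dy_e$ has opposite signs and $dx_e$ has the same nonzero value, so exactly one of them is active. The number of $y$-circles is therefore $n\sum_{\rm active}|dy_e|$.

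Assign every active crossing to $Q$. Then $r_e=|dy_e|$ and every $y$-circle is idle, so $N_0\ge n\sum r_e$. Lemma \ref{knot} gives a knot with complexity at most $B(a)$.
\end{proof}

\section{Implications}

\begin{cor}
The manifold $Y$ contains a closed nonorientable surface exactly when $L$ has more than one component. The least genus of such a surface is half the least number of crossings between two complementary nonempty sublinks. In each nonzero mod 2 class, the least genus of a connected smooth surface in $Y\times I$ equals the least genus in $Y$.
\end{cor}

For a two-bridge link, this identifies the number $N(2k,q)$ of Bredon and Wood with half the number of crossings between the two components. For example, the Whitehead link has four such crossings, and $L(8,3)$ contains a Klein bottle.

The \textbf{$\Z/2$-Thurston norm} $\|\xi\|$ (see \cite{JRT}) allows disconnected surfaces. It is the minimum of $\sum\max\{0,-\chi(F_i)\}$ over embedded closed surfaces representing $\xi$, with components $F_i$.

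\begin{cor}
If $Y$ is irreducible and is not $\R P^3$, then for $\xi\neq 0$,
$$\|\xi\|=\min\sum_i\Big(\frac{m(\xi_i)}2-2\Big),$$
where the minimum is over all expressions of $\xi$ as a sum of nonzero classes $\xi_i$.
\end{cor}

\begin{proof}
There is no projective plane in $Y$, so every term is nonnegative. Given a surface representing $\xi$, discard the components that are trivial mod 2. The others are nonorientable, and applying Theorem \ref{mainone} to each of them gives the lower bound.

Conversely, $\|\xi_i\|\le m(\xi_i)/2-2$, so it suffices to recall that the norm is subadditive. Two minimizing surfaces can be chosen without spheres or compressing disks. By irreducibility, they can be isotoped to meet only in curves essential in both. Cutting and pasting along these curves adds the Euler characteristics and creates no spheres.
\end{proof}

\begin{cor}
If $a\neq0$ and $t_e(a)\le\tau$ at every crossing, then
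$$\max\{1,\Delta(a)\}\le1+\Theta(a)\le(1+4\tau)\max\{1,\Delta(a)\}.$$
In particular, the correction terms determine $1+\Theta$ within a factor of three on the branched double cover of every non-split alternating link.
\end{cor}

\begin{proof}
Combine Theorems \ref{NW} and \ref{maintwo} with $B^+(a)\le(1+4\tau)B(a)\le(1+4\tau)\Delta(a)$.
\end{proof}

\begin{cor}
Suppose that the Tait graph is obtained from a connected plane graph by replacing each edge with a family of parallel edges, the size of each family being a positive multiple of $p$. Then
$$\Theta(a)=\max\{0,B(a)-1\}$$
for every nonzero $a$ with $pa=0$.
\end{cor}

\begin{proof}
Each $pt_e(a)$ is an integer, so $a$ is balanced.
\end{proof}

\textbf{Example.} Take any connected bipartite plane graph with $q\geq1$ edges, and replace each edge by $p\ge2$ parallel edges. Let $x$ be $0$ on one class of vertices and $1/p$ on the other. Then $dx\in\Lambda^*$ represents a class $a$ of order $p$, with $t_e=1/p$ at all $pq$ crossings. Hence
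$$\Theta(a)=\max\Big\{0,\ q-\frac qp-1\Big\}.$$

\end{document}
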